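\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ain}{\alpha^{\mathrm{in}}}
\newcommand{\aout}{\alpha^{\mathrm{out}}}
\allowdisplaybreaks

\begin{document}
\title{Treating Interference as Noise in $X$ Channels:\\ An Exact Optimality Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng, Sun and Jafar gave a sufficient condition under which treating interference as noise (TIN) on $K$ direct links achieves the sum capacity of the $K\times K$ Gaussian $X$ channel to within $K\log_2[K(K+1)]$ bits. We replace it by a necessary and sufficient condition. For arbitrary channel strengths and almost all phases, a TIN scheme that serves all $K$ users achieves the sum generalized degrees of freedom (GDoF) of the $X$ channel if and only if it achieves those of the underlying interference channel, and this is decided by an explicit linear program. In that case the gap to sum capacity is at most $K\log_2(2K)$ bits for all phases, and no bound below $K\log_2(K-1)$ is possible. To prove necessity, we determine the entire GDoF region of the $K$-user interference channel for arbitrary strengths and almost all phases. The same method gives the GDoF region of every $X$ channel with two receivers. We also show that the usual TIN condition is not necessary even up to a set of measure zero, contrary to a conjecture of Geng, Naderializadeh, Avestimehr and Jafar.
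\end{abstract}

\section{Introduction}

Power control combined with treating interference as noise (TIN) is the simplest way to share a wireless medium, and it is natural to ask when nothing better exists. TIN achieves the exact sum capacity of the two-user interference channel when the cross links are very weak \cite{AV,MK,SKC}. Much larger regimes appear when optimality is measured in generalized degrees of freedom (GDoF) \cite{ETW}. Geng, Naderializadeh, Avestimehr and Jafar \cite{GNAJ} showed that TIN achieves the GDoF region of the $K$-user interference channel if every direct link is, in dB, at least the strongest incoming plus the strongest outgoing cross link. They conjectured that this condition is necessary outside a null set. The connection with weighted matchings was developed in \cite{SJ,YC}. Yi and Caire \cite{YC} found further TIN-optimal networks under a connectivity assumption, and Chan, Wang and Jafar \cite{CWJ} enlarged the regime when transmitters know the channel only to finite precision.

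In the $X$ channel every transmitter has a message for every receiver. The $2\times2$ case was studied in \cite{HCJ,NM}. Geng, Sun and Jafar \cite{GSJ} proved that, under the condition of \cite{GNAJ}, the extra messages of the $K\times K$ $X$ channel do not increase the sum-GDoF, and they extended this to $M$ transmitters and $N$ receivers. Gherekhloo, Chaaban and Sezgin \cite{GCS1,GCS2} enlarged the regime for $N=2$. These conditions for $M\times N$ networks are only sufficient. One obstacle to an exact condition is that, to our knowledge, the GDoF of the $K$-user interference channel itself have been known only for special patterns of strengths, such as those of \cite{JV,BPT,ZY,GNAJ,YC,Chen}.

This paper gives the exact condition under which TIN serving all $K$ users is sum-GDoF optimal for the $K\times K$ $X$ channel (Theorem \ref{thm:main}). It rests on a characterization of the GDoF region of the generic interference channel with arbitrary strengths (Theorem \ref{thm:region}). We also give an easily checked sufficient condition that contains both conditions of \cite{GSJ} (Theorem \ref{thm:match}), and we determine the worst-case gap up to a term linear in $K$ (Theorem \ref{thm:gap}). The converse describes a code by the amount of information it carries at each signal level. This is the picture behind the deterministic model of \cite{ADT}, which we make exact through the I-MMSE relation \cite{GSV}; see \cite{BPS} for an earlier use of that relation in interference channels. The achievable scheme combines the monomial alignment of \cite{CJ,MOMK} with digit expansions as in \cite{WSV,SB}. Near collisions are counted by averaging, in the spirit of \cite{NM}, but the average is over coefficients chosen by the transmitters.

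\section{Preliminaries}

\subsection{Channel Model}

We use the normalized model of \cite{GNAJ,GSJ}. There are $M$ transmitters and $N$ receivers, and in each channel use
\begin{equation}\label{eq:model}
Y_i=\sum_{j=1}^M h_{ij}X_j+Z_i,\qquad h_{ij}=P^{\alpha_{ij}/2}e^{\ii\theta_{ij}},\qquad i=1,\dots,N .
\end{equation}
Here $P>1$, $\alpha_{ij}\ge0$, the noise $Z_i\sim\mathcal{CN}(0,1)$ is white, and each input has average power at most $1$. The coefficients are constant and known to all nodes. Logarithms are to base $2$, and $A=\max_{i,j}\alpha_{ij}$, which we assume to be positive.

In the $X$ channel, transmitter $j$ has an independent message $W_{ij}$ of rate $R_{ij}$ for each receiver $i$. In the $K$-user interference channel, $M=N=K\ge2$ and only the messages $W_{ii}$ are present. The GDoF region is the set of limits of $(R_{ij}/\log P)$ over achievable rates as $P\to\infty$, with $\alpha$ and $\theta$ fixed. We write $C_{\Sigma,X}$ and $C_{\Sigma,IC}$ for the sum capacities, and $d_{\Sigma,X}$ and $d_{\Sigma,IC}$ for the sum-GDoF.

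For an $N\times M$ matrix $\nu$ of nonnegative integers, put $h^\nu=\prod h_{ij}^{\nu_{ij}}$ and $\langle\nu,\alpha\rangle=\sum\nu_{ij}\alpha_{ij}$. Call $(\alpha,\theta)$ \emph{generic} if, for every real $w$, the numbers $e^{\ii\langle\nu,\theta\rangle}$ indexed by the $\nu$ with $\langle\nu,\alpha\rangle=w$ are linearly independent over $\mathbb{Q}$. This holds in each of two situations:
\begin{itemize}
\item for \emph{every} $\alpha$ and almost every $\theta$, namely when the $e^{\ii\theta_{ij}}$ are algebraically independent;
\item for almost every $\alpha$ and \emph{every} $\theta$, namely when the $\alpha_{ij}$ are linearly independent over $\mathbb{Q}$.
\end{itemize}

\subsection{TIN for Interference and $X$ Channels}

A TIN scheme on $K$ users is specified by $u\in[0,\infty)^K$. Transmitter $j$ sends only $W_{jj}$, using a Gaussian codebook of power $P^{-u_j}$. Put
\[
v_i=\max\Big\{0,\ \max_{j\ne i}(\alpha_{ij}-u_j)\Big\},\qquad D(u)=\sum_{i=1}^K(\alpha_{ii}-u_i-v_i).
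\]
Noise and interference at receiver $i$ have total power at most $KP^{v_i}$, so the scheme achieves a sum rate of at least
\begin{equation}\label{eq:tin}
D(u)\log P-K\log K .
\end{equation}
We say that $u$ \emph{serves all users} if $u_i+v_i\le\alpha_{ii}$ for all $i$. This means that no desired signal lies below the interference and noise at its receiver. The sum-GDoF of the scheme is then exactly $D(u)$.

A \emph{matching} is a set of cross links $(i,j)$, $i\ne j$, no two of which share a receiver or a transmitter. Its weight is the sum of its $\alpha_{ij}$. By Egerv\'ary's theorem \cite[Ch.~17]{Sch}, the largest weight $\mu$ of a matching is the least value of $\sum u_j+\sum v_i$ over nonnegative $u,v$ with $u_j+v_i\ge\alpha_{ij}$ for $i\neq j$. Hence, as in \cite{SJ,YC},
\begin{equation}\label{eq:eger}
\max_u D(u)=\sum_i\alpha_{ii}-\mu .
\end{equation}
The result that we strengthen is the following.

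\begin{theorem}\label{thm:gsj}
\emph{(Theorem 2 in \cite{GSJ})} If
\begin{equation}\label{eq:gnaj}
\alpha_{ii}\ge\max_{j\ne i}\alpha_{ij}+\max_{k\ne i}\alpha_{ki}\qquad\text{for all } i,
\end{equation}
then TIN on the direct links achieves the sum-GDoF of the $K\times K$ $X$ channel, and achieves its sum capacity to within $K\log[K(K+1)]$ bits.
\end{theorem}

\subsection{Signal Level Profiles}

A \emph{profile} is a measurable function $f:\mathbb{R}\to[0,1]$ that vanishes outside $[0,A]$. The corresponding capital letter denotes its primitive, $F(t)=\int_{-\infty}^tf$. One should think of $f(t)$ as the fraction in use of the signal level at \emph{depth} $t$ below full power. Depth $t$ at transmitter $j$ arrives at \emph{level} $\alpha_{ij}-t$ above the noise at receiver $i$.

For $K$ profiles $f=(f_1,\dots,f_K)$ and $s\ge0$, define
\begin{equation}\label{eq:psi}
\Psi_i(f;s)=F_i(\alpha_{ii}-s)+s-\int_0^s\max_{j\ne i}f_j(\alpha_{ij}-\sigma)\,d\sigma .
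\end{equation}
This counts what user $i$ sends above level $s$, plus the room that perfectly aligned interference leaves below level $s$. Let
\begin{align*}
\cP(\alpha)&=\big\{d\in\mathbb{R}_+^K:\ \text{for some } f,\ \ d_i\le\Psi_i(f;s)\ \text{ for all } i \text{ and all } s\ge0\big\},\\
L(\alpha)&=\sup\big\{d_1+\dots+d_K:\ d\in\cP(\alpha)\big\}.
\end{align*}
The functional $\Psi_i$ is concave in $f$. If all $\alpha_{ij}$ are integer multiples of some $\delta>0$, then $L(\alpha)$ is the value of a finite linear program. Indeed, averaging the profiles over the cells $[k\delta,(k+1)\delta)$ does not decrease $\Psi_i$ at the grid points, and afterwards $\Psi_i$ is affine in $s$ between grid points and increasing for $s\ge A$.

For the $M\times N$ $X$ channel, let $\cO(\alpha)$ be the set of tuples $d_{ij}=G_{ij}(\alpha_{ij})$ that arise from profiles $g_{ij}\le f_j$, with $g_{ij}(t)=0$ for $t>\alpha_{ij}$, such that
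\begin{align}
\sum_{i}G_{ij}(t)&\le F_j(t)&&\text{for all } j \text{ and } t\ge0,\label{eq:T}\\
\int_0^s\max_j\Big[f_j(\alpha_{ij}-\sigma)+\sum_{l\ne j}g_{il}(\alpha_{il}-\sigma)\Big]d\sigma&\le s&&\text{for all } i\text{ and } s\ge0.\label{eq:R}
\end{align}
Here $g_{ij}$ is the part of $f_j$ that carries $W_{ij}$. Adding and subtracting $g_{ij}$ inside the maximum shows that \eqref{eq:R} is equivalent to
\begin{equation}\label{eq:R2}
\sum_j\big[d_{ij}-G_{ij}(\alpha_{ij}-s)\big]+\int_0^s\max_j\,(f_j-g_{ij})(\alpha_{ij}-\sigma)\,d\sigma\le s .
\end{equation}

\section{Results}

Our main theorem makes no assumption of weak interference.

\begin{theorem}\label{thm:main}
Consider a $K\times K$ $X$ channel, and let $u$ serve all users.
\begin{enumerate}
\item[(a)] For all $\theta$ and all $P>1$,
\[
C_{\Sigma,X}\le\big(2L(\alpha)-D(u)\big)\log P+K .
\]
In particular, if $L(\alpha)=D(u)$, then TIN achieves the sum capacity of the $X$ channel to within $K\log(2K)$ bits.
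\item[(b)] If $(\alpha,\theta)$ is generic, then
\begin{equation}\label{eq:two}
0\le d_{\Sigma,IC}-D(u)\le d_{\Sigma,X}-D(u)\le2\big(d_{\Sigma,IC}-D(u)\big),
\end{equation}
and the following are equivalent: (i) TIN with $u$ achieves the sum-GDoF of the $X$ channel; (ii) TIN with $u$ achieves the sum-GDoF of the interference channel; (iii) $L(\alpha)=D(u)$.
\end{enumerate}
\end{theorem}

\emph{Remark 1}: In particular, \eqref{eq:gnaj} can be replaced by the property that it was designed to guarantee. Suppose that all $\alpha_{ii}>0$ and that TIN, without time sharing, achieves the whole GDoF region of a generic interference channel. The region is convex and contains a point with positive coordinates, so such points come arbitrarily close to the sum-GDoF. They can only be achieved by vectors $u$ that serve all users, and these vectors form a compact set. Hence (ii) holds for one of them, and so does (i).

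\emph{Remark 2}: The requirement that all users be served cannot be dropped. Let $K=2$ with $\alpha_{11}=\alpha_{21}=2$, $\alpha_{12}=3$ and $\alpha_{22}=1$. Then $\Psi_1(f;0)+\Psi_2(f;2)=2$, so by Theorem \ref{thm:region} below it is sum-GDoF optimal in the interference channel to switch user 2 off. In the $X$ channel, $W_{12}$ alone achieves $3$.

\medskip
The necessity of (iii) comes from the next theorem.

\begin{theorem}\label{thm:region}
If $(\alpha,\theta)$ is generic, then the GDoF region of the $K$-user interference channel is $\cP(\alpha)$, and the GDoF region of the $X$ channel with $M$ transmitters and two receivers is $\cO(\alpha)$. Both sets are outer bounds for every $(\alpha,\theta)$.
\end{theorem}

Thus, with two receivers and generic parameters, any TIN scheme is sum-GDoF optimal exactly when it attains the largest coordinate sum in $\cO(\alpha)$. The regimes of \cite{GCS1,GCS2} hold for all phases, so this criterion contains them.

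The following condition can be checked without solving a linear program over profiles.

\begin{theorem}\label{thm:match}
In an $M\times N$ $X$ channel, let $\kappa\le\min\{M,N\}$, and let $\cM$ be a matching of largest weight $\mu$ among the cross links of users $1,\dots,\kappa$. Suppose that there are nonnegative numbers $s_1,\dots,s_N$ and $t_1,\dots,t_M$, zero for indices above $\kappa$, such that
\begin{equation}\label{eq:st}
s_i+t_i=\alpha_{ii}\ \ (i\le\kappa),\qquad \alpha_{ij}\le s_i+t_j\ \ (\text{all } i,j),\qquad \alpha_{ij}\le\min\{s_i,t_j\}\ \ ((i,j)\in\cM).
\end{equation}
Then, for every $\theta$, we have $d_{\Sigma,X}=\sum_{i\le\kappa}\alpha_{ii}-\mu$, and TIN on these $\kappa$ users is within $\kappa\log\kappa+M$ bits of the sum capacity. For $M=N=\kappa=K$, such numbers exist if and only if
\begin{equation}\label{eq:match}
\alpha_{ii}\ge\ain_i+\aout_i\qquad\text{for all } i,
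\end{equation}
where $\ain_i$ and $\aout_i$ are the strengths of the links of $\cM$ at receiver $i$ and at transmitter $i$, or $0$ if there is no such link.
\end{theorem}

Condition \eqref{eq:match} asks of the matched links only what \eqref{eq:gnaj} asks of the strongest ones. So Theorem \ref{thm:gsj} follows, with the smaller gap $K\log(2K)$. Theorem 3 of \cite{GSJ} assumes \eqref{eq:gnaj} for $i\le\kappa=\min\{M,N\}$, with the maxima taken over all nodes. It follows by choosing $t_i=\aout_i$ when $M\ge N$, and $s_i=\ain_i$ when $M<N$.

The new gap has the right leading term, even under \eqref{eq:gnaj}.

\begin{theorem}\label{thm:gap}
Let $K\ge3$, $\alpha_{ii}=2$, $\alpha_{ij}=1$ for $i\ne j$, $\theta=0$, and $P=q^2$ with $q$ an integer. Let $R_{\rm TIN}$ be the largest TIN sum rate on the direct links over all transmit powers. Then
\[
\liminf_{q\to\infty}\big(C_{\Sigma,X}-R_{\rm TIN}\big)\ge\liminf_{q\to\infty}\big(C_{\Sigma,IC}-R_{\rm TIN}\big)\ge K\log(K-1).
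\]
\end{theorem}

The worst-case gap is therefore $K\log K+O(K)$, about half of the bound in Theorem \ref{thm:gsj}.

\begin{example}\label{ex:conj}\normalfont
With rows indexed by receivers, let
\[
\alpha=\begin{pmatrix}15&8&6\\6&15&1\\8&6&15\end{pmatrix}.
\]
Condition \eqref{eq:gnaj} fails for user 1, since $8+8>15$. The best matching is $\{(2,1),(3,2),(1,3)\}$, of weight $18$, and every other matching has weight at most $17$. Since $6+6<15$, condition \eqref{eq:match} holds, and $d_{\Sigma,X}=27$.

Condition \eqref{eq:match} also holds in the three two-user subnetworks, where the cross links sum to $14$, $14$ and $7$. So, for every set $S$ of users of the interference channel, $\sum_{i\in S}d_i\le\sum_{i\in S}\alpha_{ii}-\mu(S)$, where $\mu(S)$ is the largest weight of a matching within $S$. These inequalities imply all the individual and cycle bounds of \cite{GNAJ}, and TIN achieves every nonnegative tuple satisfying those bounds, for any $\alpha$ \cite[Theorem 2]{GNAJ}. Hence TIN achieves the entire GDoF region.

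All the comparisons above are strict, so the conclusion persists on an open set of $\alpha$, for all phases. This disproves the conjecture of \cite{GNAJ}, restated in \cite[Section 5]{GSJ}, that \eqref{eq:gnaj} is necessary outside a null set. For this purpose the cyclic outer bounds of \cite{ZY,GNAJ} would suffice in place of Theorem \ref{thm:match}.\hfill$\Box$
\end{example}

\begin{example}\normalfont
The criterion of Theorem \ref{thm:main} goes beyond \eqref{eq:match}. Let
\[
\alpha=\begin{pmatrix}2&2&0\\0&3&0\\2&3&3\end{pmatrix},\qquad u=(1,2,0).
\]
Then $v=(0,0,1)$, all users are served, and $D(u)=4$. Every best matching contains $(1,2)$ and $(3,1)$, so \eqref{eq:match} fails for user 1. However, for all profiles,
\begin{align*}
\Psi_1(f;1)&\le F_1(1)+1-[F_2(2)-F_2(1)],\\
\Psi_2(f;0)&=F_2(3),\\
\Psi_3(f;3)&\le3-[F_2(3)-F_2(2)]-F_1(1)-F_2(1).
\end{align*}
The last line uses interferer 2 on levels $[0,1]$ and $[2,3]$, and interferer 1 on levels $[1,2]$. The right sides add up to $4$. So $L(\alpha)=4$, and TIN is optimal for the $X$ channel with all nine messages.\hfill$\Box$
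\end{example}

\section{Proofs}

All the converse statements come from the following lemma, proved in Appendix \ref{app:outer}.

\begin{lemma}\label{lem:outer}
The set $\cO(\alpha)$ is compact. For all $M,N,\alpha,\theta$ and $P>1$, and every tuple $(R_{ij})$ in the capacity region of the $X$ channel, there is $d\in\cO(\alpha)$ such that $\sum_i|R_{ij}-d_{ij}\log P|\le1$ for every $j$.
\end{lemma}

\subsection{Proof for Theorem \ref{thm:main}}

We show that every $d\in\cO(\alpha)$ satisfies
\begin{equation}\label{eq:transfer}
D(u)+\sum_{i,j}d_{ij}\le2L(\alpha).
\end{equation}
The idea is to credit the upper part of each cross message to the user who sends it, and the lower part to the user who receives it. The resulting profiles satisfy the constraints of $\cP(\alpha)$ for $s$ in the interval $I_i=[v_i,\alpha_{ii}-u_i]$, which is nonempty because $u$ serves all users. Averaging with the TIN profiles then repairs the constraints outside $I_i$.

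\medskip
\textbf{Reassigning the cross messages}: Let $f_j,g_{ij}$ be profiles for $d$. For $i\ne j$, write $g_{ij}=g^+_{ij}+g^-_{ij}$, where $g^+_{ij}$ is supported on $t\le u_j$ and $g^-_{ij}$ on $t>u_j$. Denote their integrals by $d^+_{ij}$ and $d^-_{ij}$. Define
\[
f'_j=f_j-\max_{i\ne j}g^-_{ij},\qquad d'_i=d_{ii}+\sum_{k\ne i}d^+_{ki}+\sum_{j\ne i}d^-_{ij}.
\]
Each $f'_j$ is a profile, and $\sum_id'_i=\sum_{i,j}d_{ij}$.

Fix $s\in I_i$ and put $t=\alpha_{ii}-s$. Since $t\ge u_i$, \eqref{eq:T} gives
\begin{equation}\label{eq:a}
F'_i(t)\ge F_i(t)-\sum_{k\ne i}G^-_{ki}(t)\ge G_{ii}(t)+\sum_{k\ne i}d^+_{ki}.
\end{equation}
For $j\ne i$ we have $f_j\ge f'_j+g^-_{ij}$. So the integrand in \eqref{eq:R} is at least
\[
\max_{j\ne i}f'_j(\alpha_{ij}-\sigma)+g_{ii}(\alpha_{ii}-\sigma)+\sum_{l\ne i}g^-_{il}(\alpha_{il}-\sigma).
\]
Since $s\ge v_i$, we have $\alpha_{il}-s\le u_l$ for $l\ne i$. Integration over $[0,s]$ therefore captures all of $g^-_{il}$, and
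\begin{equation}\label{eq:b}
\int_0^s\max_{j\ne i}f'_j(\alpha_{ij}-\sigma)\,d\sigma+d_{ii}-G_{ii}(t)+\sum_{l\ne i}d^-_{il}\le s .
\end{equation}
Together, \eqref{eq:a} and \eqref{eq:b} give $d'_i\le\Psi_i(f';s)$ for $s\in I_i$. The derivative of $\Psi_i(f';s)$ in $s$ is $1$ minus two numbers from $[0,1]$, so this function is $1$-Lipschitz. Hence
\begin{equation}\label{eq:c}
\Psi_i(f';s)\ge d'_i-\operatorname{dist}(s,I_i)\qquad\text{for all } s\ge0 .
\end{equation}

\textbf{Averaging with TIN}: Let $f^0_j$ be the indicator of $(u_j,A]$, and let $d^0_i=\alpha_{ii}-u_i-v_i$. For $\sigma\ge0$, the quantity $\max_{j\ne i}f^0_j(\alpha_{ij}-\sigma)$ is $1$ if $\sigma<v_i$ and $0$ otherwise. Thus
\begin{equation}\label{eq:d}
\Psi_i(f^0;s)=(\alpha_{ii}-u_i-s)^++(s-v_i)^+=d^0_i+\operatorname{dist}(s,I_i).
\end{equation}
By \eqref{eq:c}, \eqref{eq:d} and concavity, $\Psi_i\big(\tfrac12(f^0+f');s\big)\ge\tfrac12(d^0_i+d'_i)$ for all $s\ge0$. So $\tfrac12(d^0+d')\in\cP(\alpha)$, which proves \eqref{eq:transfer}.

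\medskip
Part (a) follows from \eqref{eq:transfer}, Lemma \ref{lem:outer} and \eqref{eq:tin}. For part (b), Theorem \ref{thm:region}, whose proof does not use the present theorem, gives $d_{\Sigma,IC}=L(\alpha)$. Clearly $D(u)\le d_{\Sigma,IC}\le d_{\Sigma,X}$, and (a) gives $d_{\Sigma,X}\le2L(\alpha)-D(u)$. This is \eqref{eq:two}, and the equivalences follow.\hfill$\Box$

\subsection{Proof for Theorem \ref{thm:region}}

\textbf{Converse}: By Lemma \ref{lem:outer}, the GDoF region of any $X$ channel lies in $\cO(\alpha)$. For the interference channel, $d_{ij}=0$ when $i\ne j$, so $g_{ij}=0$ almost everywhere. Then \eqref{eq:R2} and $G_{ii}\le F_i$ give $d_{ii}\le\Psi_i(f;s)$.

\medskip
\textbf{Achievability}: We use the following lemma, proved in Appendix \ref{app:inner}. A message is identified with its index pair $(i,j)$.

\begin{lemma}\label{lem:inner}
Let $(\alpha,\theta)$ be generic. Let the messages in use be partitioned into groups, each containing at most one message from each transmitter. Give each message a profile $\phi_{ij}$, with primitive $\Phi_{ij}$, and put
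\[
\beta_i(\sigma)=\sum_{\text{groups }\cE}\max\big\{\phi_{kj}(\alpha_{ij}-\sigma):\ (k,j)\in\cE,\ k\ne i\big\},
\]
where an empty maximum is $0$. A nonnegative tuple $d$ is in the GDoF region if
\begin{equation}\label{eq:inner}
\sum_{j\in J}d_{ij}\le\sum_{j\in J}\Phi_{ij}(\alpha_{ij}-s)+s-\int_0^s\beta_i(\sigma)\,d\sigma
\end{equation}
for every receiver $i$, every nonempty set $J$ of transmitters that have a message for $i$, and every $s\ge0$.
\end{lemma}

For the interference channel, use a single group and $\phi_{ii}=f_i$. Then \eqref{eq:inner} reads $d_i\le\Psi_i(f;s)$.

For the $X$ channel with two receivers, let $d\in\cO(\alpha)$. Group the messages by receiver, and take $\phi_{1j}=f_j-g_{2j}$ and $\phi_{2j}=f_j-g_{1j}$. Then $\beta_i(\sigma)=\max_j(f_j-g_{ij})(\alpha_{ij}-\sigma)$, and \eqref{eq:T} gives $\Phi_{ij}\ge G_{ij}$. Every term of the sum in \eqref{eq:R2} is nonnegative, so the terms with $j\notin J$ can be dropped. This yields \eqref{eq:inner}.\hfill$\Box$

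\subsection{Proof for Theorem \ref{thm:match}}

Let $d\in\cO(\alpha)$, and apply \eqref{eq:R2} at receiver $i$ with $s=s_i$. If $(i,j)\in\cM$, then $s_i\ge\alpha_{ij}$, so the integral is at least $F_j(\alpha_{ij})-d_{ij}$. At unmatched receivers we drop the integral. Summing over $i$,
\[
\sum_{i,j}\big[d_{ij}-G_{ij}(\alpha_{ij}-s_i)\big]+\sum_{(i,j)\in\cM}\big[F_j(\alpha_{ij})-d_{ij}\big]\le\sum_is_i .
\]
Next apply \eqref{eq:T} at transmitter $j$ with $t=t_j$. We have $F_j(t_j)\le F_j(\alpha_{ij})+t_j-\alpha_{ij}$ if $(i,j)\in\cM$, and $F_j(t_j)\le t_j$ always. Summing over $j$,
\[
\sum_{i,j}G_{ij}(t_j)\le\sum_jt_j-\mu+\sum_{(i,j)\in\cM}F_j(\alpha_{ij}).
\]
By \eqref{eq:st}, the difference $G_{ij}(t_j)-G_{ij}(\alpha_{ij}-s_i)$ is nonnegative for all $(i,j)$, and equals $d_{ij}$ on $\cM$. Adding the two inequalities gives
\[
\sum_{i,j}d_{ij}\le\sum_is_i+\sum_jt_j-\mu=\sum_{i\le\kappa}\alpha_{ii}-\mu .
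\]
The claims on the sum-GDoF and the gap now follow from Lemma \ref{lem:outer}, \eqref{eq:tin} and \eqref{eq:eger}.

Finally, let $M=N=\kappa$. Condition \eqref{eq:st} forces $s_i\ge\ain_i$ and $t_i\ge\aout_i$, so it implies \eqref{eq:match}. Conversely, assume \eqref{eq:match} and take $t_i=\aout_i$ and $s_i=\alpha_{ii}-\aout_i\ge\ain_i$. For a cross link $(i,j)$, removing the links of $\cM$ at receiver $i$ and transmitter $j$ and inserting $(i,j)$ gives another matching. Since $\cM$ has largest weight, $\alpha_{ij}\le\ain_i+\aout_j\le s_i+t_j$. The other requirements in \eqref{eq:st} are immediate.\hfill$\Box$

\subsection{Proof for Theorem \ref{thm:gap}}

\textbf{Upper bound for TIN}: With powers $p_j\in[0,1]$, we have $\mathrm{SINR}_i=P^2p_i/(1+P\sum_{j\ne i}p_j)\le P^2$. For a set $S$ of $k\ge2$ users with positive powers, the AM--GM inequality gives
\[
\prod_{i\in S}\mathrm{SINR}_i\le\prod_{i\in S}\frac{Pp_i}{\sum_{j\in S\setminus\{i\}}p_j}\le\Big(\frac{P}{k-1}\Big)^k .
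\]
Expanding the product and using $K\ge3$, we get $\prod_i(1+\mathrm{SINR}_i)\le(P/(K-1))^K+O(P^{K-1})$. Hence
\[
R_{\rm TIN}\le K\log P-K\log(K-1)+o(1).
\]

\textbf{A better scheme}: We use lattice alignment, as in \cite{JV,BPT}. Fix $\epsilon\in(0,1)$ and a bounded complex random variable $U$ with $\mathbb{E}|U|^2<1$ and differential entropy at least $\log(\pi e)-\epsilon$. Let $U_j$ be independent copies of $U$, rounded to the grid $q^{-1/2}\mathbb{Z}[\ii]$. The cells have area $1/q$, so $H(U_j)\ge\log(\pi eq)-\epsilon$. Let $V_j$ be independent and uniform on the centered axis-parallel square of side $(1-\epsilon)q^{-3/2}$. For large $q$, the input $X_j=U_j+V_j$ meets the power constraint, and
\[
Y_i=S_i+q^2V_i+Z'_i,\qquad S_i=q^2U_i+q\sum_{j\ne i}U_j,\qquad Z'_i=Z_i+q\sum_{j\ne i}V_j .
\]
Here $S_i\in\sqrt q\,\mathbb{Z}[\ii]$, while $q^2V_i$ lies in a square of side $(1-\epsilon)\sqrt q$ and $Z'_i-Z_i=O(q^{-1/2})$. So rounding $Y_i$ recovers $S_i$, except with probability exponentially small in $q$. Since $S_i$ takes polynomially many values, Fano's inequality gives $H(S_i|Y_i)=o(1)$. For large $q$, $S_i$ determines $U_i$, because $q^2U_i\in q^{3/2}\mathbb{Z}[\ii]$ and the other term of $S_i$ is $O(q)$. Finally, $Z'_i$ has variance $1+o(1)$. Therefore
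\begin{align*}
I(U_i,V_i;Y_i)&\ge H(U_i)+I(V_i;q^2V_i+Z'_i)-o(1)\\
&\ge\log(\pi eq)-\epsilon+\log\frac{(1-\epsilon)^2q}{\pi e}-o(1)=\log P-\epsilon+2\log(1-\epsilon)-o(1).
\end{align*}
Independent random codebooks achieve these rates simultaneously. Letting $\epsilon\to0$ gives $C_{\Sigma,IC}\ge K\log P-o(1)$, and the theorem follows.\hfill$\Box$

\section{Conclusion}

For generic channels, a TIN scheme that serves all users is sum-GDoF optimal for the $X$ channel exactly when it is so for the interference channel, and both are decided by the equation $L(\alpha)=D(u)$. When this equation holds, the gap to sum capacity is at most $K\log(2K)$ bits for every choice of phases, and the leading term of this bound cannot be improved.

Three questions are not settled here. First, with three or more receivers, we do not claim that $\cO(\alpha)$ is achievable. For such $X$ channels we have only sufficient conditions for the optimality of TIN schemes that switch some nodes off. Second, necessity is proved only for generic parameters. Third, the worst-case gap is located only between $K\log(K-1)$ and $K\log(2K)$.

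\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:outer}}\label{app:outer}

For a random vector $V\in\mathbb{C}^n$ with finite second moment, a discrete variable $W$, and independent noise $Z\sim\mathcal{CN}(0,I_n)$, define
\[
m_V(t|W)=\frac{P^t}{n}\,\mathbb{E}\big\|V-\mathbb{E}[V\,|\,P^{t/2}V+Z,\,W]\big\|^2,\qquad t\in\mathbb{R}.
\]
We write $m_V(t)$ when $W$ is constant. Side information cannot increase the estimation error, and the estimator $P^{-t/2}(P^{t/2}V+Z)$ has error $nP^{-t}$. Hence $0\le m_V(t|W)\le m_V(t)\le1$. The I-MMSE relation \cite{GSV} states that the derivative of $I(V;\sqrt\gamma\,V+Z)$ with respect to $\gamma$, in nats, is the minimum mean-square error of estimating $V$ from $\sqrt\gamma\,V+Z$. Applying it with $\gamma=P^t$, with and without conditioning on $W$, gives
\begin{equation}\label{eq:immse}
\frac{I(V;P^{t/2}V+Z)}{n\log P}=\int_{-\infty}^tm_V(\tau)\,d\tau,\qquad
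\frac{I(W;P^{t/2}V+Z)}{n\log P}=\int_{-\infty}^t\big[m_V(\tau)-m_V(\tau|W)\big]d\tau .
\end{equation}

Take a sequence of codes of length $n\to\infty$, with rates tending to $(R_{ij})$ and vanishing error probability. Let $X_j\in\mathbb{C}^n$ now denote the codeword of transmitter $j$, and put
\[
\tilde f_j(t)=m_{X_j}(t),\qquad \tilde g_{ij}(t)=m_{X_j}(t)-m_{X_j}(t|W_{ij}).
\]
Then $0\le\tilde g_{ij}\le\tilde f_j\le1$. In this proof, $o(1)$ refers to $n\to\infty$.

\begin{itemize}
\item Step 1: \textbf{The transmitters.} Since the messages are independent,
\[
\sum_iI(W_{ij};P^{t/2}X_j+Z)\le I(X_j;P^{t/2}X_j+Z).
\]
By \eqref{eq:immse}, this says $\sum_i\tilde G_{ij}(t)\le\tilde F_j(t)$ for all real $t$. The power constraint gives $I(X_j;X_j+Z)\le n$, so $\delta_j:=\tilde F_j(0)\le1/\log P$.

Given the messages of all the other transmitters, $Y_i$ is equivalent to $P^{\alpha_{ij}/2}X_j+Z$. So Fano's inequality and the bound $I(W_{ij};\cdot)\le H(W_{ij})$ give
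\begin{equation}\label{eq:rate}
\tilde G_{ij}(\alpha_{ij})=R_{ij}/\log P+o(1).
\end{equation}

\item Step 2: \textbf{The receivers.} Fix $i$. Let $V=\sum_jh_{ij}X_j$ and $W=(W_{i1},\dots,W_{iM})$. By Fano's inequality and \eqref{eq:immse}, for every $s\ge0$,
\begin{equation}\label{eq:fano}
\frac{\sum_jR_{ij}}{\log P}-o(1)\le\frac{I(W;P^{-s/2}V+Z)}{n\log P}+\int_0^s\big[m_V(-\sigma)-m_V(-\sigma|W)\big]d\sigma .
\end{equation}
Expand $I(W;P^{-s/2}V+Z)$ by the chain rule. In the $j$th term, condition additionally on all messages of the transmitters other than $j$. By independence this cannot decrease the term, and it removes their signals. So the first term on the right of \eqref{eq:fano} is at most $\sum_j\tilde G_{ij}(\alpha_{ij}-s)$.

In the integral, $m_V(-\sigma)\le1$. Revealing the same messages to the estimator gives, for each $j$,
\[
m_V(-\sigma|W)\ge m_{X_j}(\alpha_{ij}-\sigma|W_{ij})=(\tilde f_j-\tilde g_{ij})(\alpha_{ij}-\sigma).
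\]
In view of \eqref{eq:rate}, the functions $\tilde f_j,\tilde g_{ij}$ therefore satisfy \eqref{eq:R2}, and hence \eqref{eq:R}, with $s+o(1)$ on the right side.

\item Step 3: \textbf{Removing negative depths.} Let $f_j$ equal $\tilde f_j$ on $[0,A]$ and $0$ elsewhere. Choose $t_j\in[0,A]$ with $\sum_i\tilde G_{ij}(t_j)=\delta_j$, or put $t_j=A$ if there is no such point. Since $\sum_i\tilde G_{ij}(0)\le\delta_j$, continuity gives $\sum_i\tilde G_{ij}(t_j)\le\delta_j$ in both cases. Let $g_{ij}$ equal $\tilde g_{ij}$ on $(t_j,\alpha_{ij}]$ and $0$ elsewhere.

The left side of \eqref{eq:R} is monotone in all the functions, so it does not increase. The left side of \eqref{eq:T} vanishes for $t\le t_j$. For $t_j<t\le A$,
\[
\sum_iG_{ij}(t)\le\sum_i\tilde G_{ij}(t)-\delta_j\le\tilde F_j(t)-\delta_j=F_j(t),
\]
and both sides are constant beyond $A$. So \eqref{eq:T} holds. Moreover,
\[
\sum_i\big|\tilde G_{ij}(\alpha_{ij})-G_{ij}(\alpha_{ij})\big|\le\sum_i\tilde G_{ij}(t_j)\le1/\log P .
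\]

\item Step 4: \textbf{The limit.} Profiles form a weakly compact subset of $L^2[0,A]$. Pass to a subsequence along which all $f_j$ and $g_{ij}$ converge weakly. The primitives then converge pointwise, and the linear constraints are preserved. The left side of \eqref{eq:R} is convex and norm-continuous, hence weakly lower semicontinuous. So the limits satisfy \eqref{eq:T} and \eqref{eq:R} exactly, and by \eqref{eq:rate} they define the required point $d$. The same argument shows that the bounded set $\cO(\alpha)$ is closed.\hfill$\Box$
\end{itemize}

\subsection{Proof of Lemma \ref{lem:inner}}\label{app:inner}

Fix $\epsilon>0$, and choose integers $r,q\ge2$ such that
\begin{equation}\label{eq:rq}
\Big(1+\frac1r\Big)^{MN}\,\frac{\log(2Mq)}{\log q}\le1+\epsilon .
\end{equation}
These integers do not depend on $P$, and all asymptotic notation below refers to $P\to\infty$. Put $\Lambda=\log P/\log q$ and $T=A+r\sum_{i,j}\alpha_{ij}$.

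\begin{itemize}
\item Step 1: \textbf{The transmitted signals.} For a group $\cE$, let $\cA_\cE$ be the set of $N\times M$ matrices $\nu$ whose entries are $0$ on $\cE$ and lie in $\{0,\dots,r-1\}$ elsewhere. Define $\cA^+_\cE$ in the same way with $\{0,\dots,r\}$. For each group, draw an infinite i.i.d.\ sequence of points $(\tau_b,c_b)$, uniform on $[0,T]\times[0,1]$. The first $\lfloor T\Lambda/|\cA_\cE|\rfloor$ indices $b$ are the \emph{blocks} of $\cE$. Blocks of different groups are regarded as distinct. Each block also has a coefficient $z_b$ in the complex unit disc, to be chosen in Step 4.

For a block $b$ of $\cE$ and $\nu\in\cA_\cE$, the \emph{depth} of $(b,\nu)$ is $t(b,\nu)=\tau_b-\langle\nu,\alpha\rangle$. Message $(k,j)\in\cE$ has a digit $x_{kj}(b,\nu)$ whenever
\[
c_b<\phi_{kj}\big(t(b,\nu)\big).
\]
All digits are independent and uniform on $\{0,\dots,q-1\}$. Transmitter $j$ sends
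\[
X_j=\frac1\gamma\sum_k\sum_{(b,\nu)}z_bP^{-\tau_b/2}h^\nu\,x_{kj}(b,\nu),
\]
where the sum runs over its digits. There are $O(\log P)$ digits. Each has nonnegative depth, and hence a coefficient of modulus at most $1$. So a normalization $\gamma=O(\log P)$ meets the power constraint.

\item Step 2: \textbf{Alignment.} In $\gamma Y_i$, the digit $x_{kj}(b,\nu)$ has coefficient $z_bP^{-\tau_b/2}h^{\nu'}$, where $\nu'$ is $\nu$ with entry $(i,j)$ increased by one. We say that the digit falls in \emph{slot} $(b,\nu')$. The \emph{level} of this slot is
\[
\langle\nu',\alpha\rangle-\tau_b=\alpha_{ij}-t(b,\nu)\le A .
\]
The \emph{content} of a slot is the sum of its digits. A slot receives at most one digit from each transmitter, so its content is an integer in $[0,Mq)$.

Let $b$ be a block of $\cE$. If $k\ne i$, then $(i,j)\notin\cE$, because $\cE$ has only one message from transmitter $j$. So $\nu'\in\cA^+_\cE$, and we call the slot an interference slot. If $k=i$, then $(i,j)$ is the only position in $\cE$ at which $\nu'$ is nonzero. So each desired digit is alone in its slot. An interference slot at level $\sigma$ can occur only if
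\[
c_b<\max\{\phi_{kj}(\alpha_{ij}-\sigma):(k,j)\in\cE,\ k\ne i\}.
\]

For fixed $\nu\in\cA_\cE$, the depth $t(b,\nu)$ is uniform on an interval of length $T$ that contains $[0,A]$. For fixed $\nu'\in\cA^+_\cE$, the level is also uniform on an interval of length $T$. Moreover, $|\cA_\cE^+|\le(1+1/r)^{MN}|\cA_\cE|$. By the strong law of large numbers, almost surely, the slots at receiver $i$ with level in $[0,s]$ satisfy
\begin{align}
\#\{\text{slots of message }(i,j)\}&=\Lambda\Big(\int_0^s\phi_{ij}(\alpha_{ij}-\sigma)\,d\sigma+o(1)\Big),\label{eq:cnt1}\\
\#\{\text{interference slots}\}&\le\Lambda\Big(\Big(1+\frac1r\Big)^{MN}\int_0^s\beta_i(\sigma)\,d\sigma+o(1)\Big).\label{eq:cnt2}
\end{align}
These estimates are uniform in $s\in[0,A]$, because the counts are monotone in $s$ and the integrals are continuous. Fix sequences $(\tau_b,c_b)$ for which they hold.

\item Step 3: \textbf{A list for the receiver.} Fix $i$ and $J$. Let $\mathbf{x}_J$ be the digits of the messages $(i,j)$ with $j\in J$, and let $\mathbf{x}_{J^c}$ be the other digits desired by receiver $i$. Let $\mathcal{S}$ consist of the interference slots and the slots of $\mathbf{x}_J$ that have nonnegative level, and let $V$ be the vector of their contents. After subtracting the contribution of $\mathbf{x}_{J^c}$ from $\gamma Y_i$, we are left with
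\[
\xi(V)+\eta+\gamma Z_i,\qquad\text{where}\quad \xi(V)=\sum_{(b,\nu')\in\mathcal{S}}z_bP^{-\tau_b/2}h^{\nu'}V(b,\nu').
\]
The term $\eta$ comes from slots of negative level, so $|\eta|=O(\log P)$.

Put $\rho=(\log P)^2$. Let $\Gamma$ be the number of integer vectors $\Delta$, indexed by $\mathcal{S}$ and with entries in $(-Mq,Mq)$, such that $|\xi(\Delta)|\le2\rho$. At most $\Gamma$ candidates for $V$ have their image under $\xi$ within $\rho$ of the observation. The true $V$ is among them with probability $1-o(1)$. Since $V$ takes $P^{O(1)}$ values, Fano's inequality for lists gives
\[
H(V|Y_i,\mathbf{x}_{J^c})\le\log\Gamma+o(\log P).
\]
The vector $V$ contains all digits of $\mathbf{x}_J$ of nonnegative level, and these are counted by \eqref{eq:cnt1} with $s=A$. Therefore
\begin{equation}\label{eq:mi}
I(\mathbf{x}_J;Y_i|\mathbf{x}_{J^c})\ge\sum_{j\in J}\Phi_{ij}(\alpha_{ij})\log P-\log\Gamma-o(\log P).
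\end{equation}

\item Step 4: \textbf{Choosing the coefficients.} Let the $z_b$ be independent and uniform on the unit disc. Consider $\Delta\ne0$. Let $s$ be the highest level at which $\Delta$ has a nonzero entry, and let $b$ be a block containing such an entry. The coefficient of $z_b$ in $\xi(\Delta)$ is $P^{-\tau_b/2}p(h)$, where
\[
p(h)=\sum_{\nu'}\Delta(b,\nu')h^{\nu'} .
\]
The polynomial $p$ belongs to a finite set of nonzero integer polynomials that does not depend on $P$. The largest value of $\langle\nu',\alpha\rangle$ among its monomials is $w=s+\tau_b$. By genericity, the terms attaining $w$ sum to a nonzero constant times $P^{w/2}$, and the other terms have smaller order. So there is $c>0$ such that, for all large $P$ and all $\Delta\neq0$, the coefficient of $z_b$ has modulus at least $cP^{s/2}$. Conditioning on the other coefficients,
\begin{equation}\label{eq:ball}
\Pr\{|\xi(\Delta)|\le2\rho\}\le4\rho^2c^{-2}P^{-s}.
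\end{equation}

By \eqref{eq:rq}, \eqref{eq:cnt1} and \eqref{eq:cnt2}, the number of $\Delta$ whose highest level is $s$ is at most $P^{(1+\epsilon)Q(s)+o(1)}$, where
\[
Q(s)=\int_0^s\Big[\sum_{j\in J}\phi_{ij}(\alpha_{ij}-\sigma)+\beta_i(\sigma)\Big]d\sigma\le MNA .
\]
Put $\lambda=\sum_{j\in J}[\Phi_{ij}(\alpha_{ij})-d_{ij}]$. Hypothesis \eqref{eq:inner} says exactly that $Q(s)-s\le\lambda$ for all $s\ge0$. In particular $\lambda\ge0$. Only $O(\log P)$ levels occur, so \eqref{eq:ball} gives
\[
\mathbb{E}\,\Gamma\le1+P^{\lambda+\epsilon MNA+o(1)}=P^{\lambda+\epsilon MNA+o(1)} .
\]
There are finitely many pairs $(i,J)$. By Markov's inequality, for each large $P$ some choice of the $z_b$ satisfies this bound, up to a constant factor, for all of them at once. For this choice, \eqref{eq:mi} becomes
\begin{equation}\label{eq:final}
I(\mathbf{x}_J;Y_i|\mathbf{x}_{J^c})\ge\Big(\sum_{j\in J}d_{ij}-\epsilon MNA-o(1)\Big)\log P\qquad\text{for all } i,J .
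\end{equation}

\item Step 5: \textbf{Coding.} Encode each message with an independent random codebook whose letters are i.i.d.\ copies of its digit vector. Each receiver decodes its own messages jointly. Averaged over the other codebooks, it sees a memoryless multiple access channel. By \eqref{eq:final} and the multiple access coding theorem, the rates $(d_{ij}-2\epsilon MNA)^+\log P$ are simultaneously achievable for all large $P$. Letting $\epsilon\to0$ slowly as $P\to\infty$ completes the proof.\hfill$\Box$
\end{itemize}

\end{document}
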